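\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,algorithm,float,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Learning Mean Field Equilibria in Real Time with Low-Dimensional Interactions: Algorithms and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
Can a large population learn a mean field equilibrium while the game is being played? We study economies in which agents face aggregate shocks, interact through a few aggregate variables, and know only their own payoffs and transitions. The population distribution is never observed, and the economy cannot be simulated or restarted. We show that equilibrium is learnable in every such economy with finitely many states and actions and Lipschitz primitives. No contraction, monotonicity, or ergodicity condition is needed. Under one public forecasting rule, the average gain from deviating tends to zero, even for an agent who knows the true model and the distribution. For each fixed accuracy, learning takes time polynomial in the number $S$ of individual states. We also determine how many periods the best rule needs to reach accuracy $\eps$. Up to logarithmic factors in $S$, the answer is $Se^{\Theta(1/\eps)}$. When the aggregates affect payoffs but not individual transitions, as in classical models of dynamic oligopoly, it falls to $S$ times a polynomial in $1/\eps$.
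\end{quote}

\section{Introduction}

Mean field equilibrium (MFE) is a standard description of markets with many forward-looking participants. It requires each agent to hold correct expectations about aggregates such as prices, total capacity, or the number of available drivers. These aggregates are determined by the distribution of the agents' states, which participants rarely see, and by other agents' payoffs, which they rarely know. An MFE is therefore more convincing as a prediction if correct expectations can emerge from experience. The literature on adaptive learning shows that they do under stability conditions \citep{marcet,evans}. For economies with heterogeneous agents and aggregate shocks, where the whole distribution becomes a state variable \citep{krusell}, \citet{moll} and \citet{mollryzhik} argue that rational expectations demand too much of the agents.

\citet{light} shows that a low-dimensional interaction makes it possible to compute and learn a stationary MFE without contraction or monotonicity. Those algorithms run in a simulator. They hold a conjectured interaction fixed, let the population settle at an invariant distribution that is assumed to be unique, and then revise the conjecture. The model has no aggregate shocks. An actual market differs in each of these respects. It runs only once, its transitions respond to the true interaction, and a mistaken conjecture can alter the distribution forever.

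Our main result is that equilibrium can nevertheless be learned in the actual market. A public forecaster, who observes only the aggregate shocks and past interactions, announces forecasts of future interactions. Each agent responds by solving her own dynamic program. We compare her payoff with that of an agent who knows the true model, the current distribution, and the forecaster's algorithm. In every finite economy with Lipschitz primitives, the average difference tends to zero, and the long-run behavior of the economy approaches the set of exact stationary equilibria (Theorem~\ref{thm:limit}). For each fixed accuracy $\eps$, the number of periods and the amount of computation are polynomial in the number $S$ of individual states (Theorem~\ref{thm:poly}). To our knowledge, this is the first guarantee of real-time learning that covers all such economies, with or without aggregate shocks.

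We then ask how quickly any rule can learn if computation is free. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the required number of periods lies between $Se^{c/\eps}$ and $S(e^{1/\eps}\log S)^C$. The upper bound is nearly linear in $S$, although the unknown transition probabilities number at least $S^2$. The lower bound already holds with a scalar interaction, two actions, and no aggregate shocks. The exponential factor comes from one feature of the model, namely the direct effect of the interaction on individual transitions. Without this effect, $S$ times a polynomial in $\log S$, $1/\eps$, and the effective horizon is enough.

The proofs treat the economy as a system whose inputs are forecasts and whose outputs are interactions. We first show that a forecaster who can predict the response to her own announcements can make them nearly self-fulfilling. We then show that the response is predictable. A small random sample of agents represents the population well, and little information is needed to describe such a sample, however the forecasts were chosen. This replaces the mixing assumptions that usually allow a learner to ignore the hidden distribution.

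Many convergence results for learning MFE rely on contraction \citep{guo,akbas} or monotonicity \citep{perrin}. \citet{zaman} and \citet{yardim} learn along a single path under contraction conditions, and \citet{zeng} replace contraction by a herding condition together with stable population dynamics. \citet{huang} and \citet{meynard} treat general games that can be replayed from the initial state. \citet{yongacoglu} study independent learners whose equilibrium notion is subjective. For economies with aggregate shocks, \citet{islah} study agents with bounded foresight, and \citet{yang} and \citet{wibault} compute policies that depend on prices in place of the distribution. The last of these papers leaves convergence guarantees open.

Several of our tools come from other settings. In repeated static games, calibrated forecasts lead to correlated equilibria \citep{fostervohra}, and public forecasts built from fixed points lead to Nash equilibria \citep{kakade,fosterhart}. \citet{perdomo} and \citet{farina} obtain calibration and stability for predictions that affect their own targets. In our setting calibration is not enough, because an informed agent can exploit the hidden distribution. Our fixed-point step follows \citet{scarf} and the simplicial algorithm of \citet{light}. \citet{sharan} show that a hidden Markov model can be predicted from a window of logarithmic length. Proposition~\ref{prop:memory} is a result of this kind in which the hidden state is a distribution that evolves nonlinearly and is steered by the forecaster. Its proof uses Maurey's sampling argument \citep{pisier}. Our fastest rule is Bayesian, in the tradition of \citet{jordan} and \citet{kalai}.

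\section{The Model}\label{sec:model}

We add aggregate shocks to the finite model of \citet{light} and take the interaction to be a vector of population averages.

\textit{Time and agents.} A unit mass of agents acts in periods $t=1,2,\ldots$.

\textit{States and actions.} Each agent has a state in a set $X$ with at most $S$ elements and chooses an action from a finite set $A$, where $|A|\ge2$.\footnote{A permanent type can be included in the state. An infeasible action can be represented as a copy of a feasible one.} The population state $s_t$ is the distribution of states, and $s_1$ is arbitrary. If agents use the policy $\sigma_t(a\mid x)$, the state-action distribution is $\mu_t(x,a)=s_t(x)\sigma_t(a\mid x)$.

\textit{Aggregate shocks.} The shock $z_t$ is a Markov chain on a finite set $Z$ with a commonly known transition matrix. It is revealed at the start of period $t$.

\textit{Low-dimensional interaction.} For a function $\varphi:X\times A\times Z\to[0,1]^d$, the interaction is
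\begin{equation}\label{eq:m}
m_t=\sum_{x,a}\mu_t(x,a)\varphi(x,a,z_t).
\end{equation}
It is published after the agents act.

\textit{States' dynamics.} An agent moves to state $y$ with probability $P(y\mid x,a,z_t,m_t)$, so
\begin{equation}\label{eq:flow}
s_{t+1}(y)=\sum_{x,a}\mu_t(x,a)P(y\mid x,a,z_t,m_t).
\end{equation}
We say that the economy has \emph{no feedback} if $P$ does not depend on $m$.

\textit{Payoff.} The single-period payoff is $\pi(x,a,z_t,m_t)\in[0,1]$. The discount factor is $\beta\in(0,1)$, and $H=1/(1-\beta)$.

We write $\norm{\cdot}$ for the sup norm. The following is our only assumption on the primitives.

\begin{assumption}\label{ass:lip}
There is $L\ge1$ such that, for all $x,a,z,m,m'$, both $|\pi(x,a,z,m)-\pi(x,a,z,m')|$ and $\norm{P(\cdot\mid x,a,z,m)-P(\cdot\mid x,a,z,m')}_1$ are at most $L\norm{m-m'}$.
\end{assumption}

\begin{example}
In capacity competition, $x$ is a firm's capacity, $a$ is its investment, $z$ is the level of demand, and $m$ is average capacity. Competitors affect a firm's profit but not the success of its investment, so there is no feedback. In a savings model, aggregate capital determines the return on wealth and hence next period's wealth. That model has feedback.
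\end{example}

\subsection{Learning Rules and Mean Field Equilibrium}

The \emph{public history} in period $t$ consists of $z_1,\ldots,z_t$, $m_1,\ldots,m_{t-1}$, and any public random draws made so far. The law of each draw depends only on the public history, and draws do not affect the shocks. A \emph{learning rule} specifies these laws and the policies. The policy $\sigma_t(\cdot\mid x)$ may depend on the public history and on the agent's own primitives, by which we mean the values of $\pi$ and $P$ at the states she can reach from $x$. She does not observe $s_t$, and she need not know anything about other types.

Fix an economy and a rule, and let $\F_t$ be generated by the public history in period $t$. In a fixed economy, $s_t$, $\sigma_t$, and $m_t$ are $\F_t$-measurable. An agent who knows the economy and the rule has the value $V_t^*(x)=\max_aQ_t^*(x,a)$, where $Q^*$ is the bounded solution of
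\begin{equation}\label{eq:bellman}
Q_t^*(x,a)=\pi(x,a,z_t,m_t)+\beta\sum_yP(y\mid x,a,z_t,m_t)\,\E\Big[\max_{a'}Q^*_{t+1}(y,a')\Bigm|\F_t\Big].
\end{equation}
Let $V_t(x)$ be the expected discounted payoff, given $\F_t$, of an agent in state $x$ who follows the rule from period $t$ on. The \emph{exploitability} and its average are
\[
\mathcal E_t=(1-\beta)\max_x\big(V_t^*(x)-V_t(x)\big)\in[0,1],
\qquad
R_T=\frac1T\sum_{t=1}^T\E\,\mathcal E_t.
\]
Consistency, as expressed by Equations \eqref{eq:m} and \eqref{eq:flow}, holds automatically. Hence play is a rational expectations equilibrium exactly when $\mathcal E_t=0$ for all $t$.

In the long run we cannot expect the population state to be constant, even without shocks.

\begin{example}\label{ex:cycle}
In the two-state example of \citet{light}, actions are irrelevant and $m_{t+1}=1-m_t$. The only constant equilibrium is $m=1/2$. If $m_1\ne1/2$, the actual population cycles under every learning rule.
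\end{example}

We therefore allow a stationary equilibrium to be a stationary process, in the spirit of \citet{duffie}.

\begin{definition}\label{def:stat}
A stationary process $(z_t,\mu_t,Q_t)_{t\ge1}$, with $Q_t\in[0,H]^{X\times A}$, is a \emph{stationary equilibrium} if the following hold for its natural filtration:

1. \textit{Optimality:} $Q_t$ solves Equation \eqref{eq:bellman}, and $\mu_t(x,a)>0$ only if $a$ maximizes $Q_t(x,\cdot)$.

2. \textit{Consistency:} $z_t$ is a Markov chain with the given transition matrix, and Equations \eqref{eq:m} and \eqref{eq:flow} hold, where $s_t$ is the state marginal of $\mu_t$.
\end{definition}

A constant stationary equilibrium of an economy without shocks is a stationary MFE in the usual sense.

Throughout, $S\ge3$ and $\eps\in(0,1)$. The positive constants $c$ and $C$ depend only on $(\beta,L,d,|A|,|Z|)$, and $C_d$ depends only on $d$. Their values may change from line to line. Proofs are in the Appendix.

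\section{Algorithms for Learning MFE in Real Time}\label{sec:alg}

Our rules involve a public forecaster. This is only a convenience, since agents who share the public draws can each carry out her calculations.

\subsection{Forecasts and Logit Responses}

Divide time into blocks of $B$ periods. Before each block the forecaster announces a \emph{forecast tree}. A node $u$ describes what has been publicly drawn since the block began, including the current shock $z(u)$. The tree assigns to $u$ a forecast $\theta(u)\in[0,1]^d$ and probabilities $p(u'\mid u)$ for its children. Each agent computes, by backward induction,
\begin{equation}\label{eq:tree}
\begin{aligned}
Q(x,a,u)&=\pi(x,a,z(u),\theta(u))+\beta\sum_yP(y\mid x,a,z(u),\theta(u))\,\overline W(y,u),\\
\overline W(y,u)&=\sum_{u'}p(u'\mid u)\max_{a'}Q(y,a',u'),
\end{aligned}
\end{equation}
with $\overline W=0$ in the last period of the block. At node $u$ she chooses $a$ with probability proportional to $\exp(Q(x,a,u)/\lambda)$. We call this the \emph{logit response}. Let $u_t$ be the node reached in period $t$, let $\theta_t=\theta(u_t)$, and set
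\[
\lambda=\frac{\eps}{8\log|A|},\qquad \alpha=\frac{\eps}{32LH}.
\]
Forecasts that are accurate along the realized path keep exploitability low.

\begin{proposition}\label{prop:forecast}
Let $B\ge8H/\eps$ and $T\ge8H^2/\eps$, and suppose that agents use the logit response. Suppose that, unless $t$ ends a block, the law of $u_{t+1}$ given $\F_t$ is within total variation distance $\norm{m_t-\theta_t}$ of $p(\cdot\mid u_t)$. If $T^{-1}\sum_{t\le T}\E\norm{m_t-\theta_t}\le2\alpha$, then $R_T\le\eps$.
\end{proposition}

\subsection{Self-Fulfilling Forecasts}\label{sec:self}

Now let $B=\lceil8H/\eps\rceil$. Let the set of nodes be $U=Z\cup Z^2\cup\cdots\cup Z^B$, and let $p$ be given by the shock process. A forecast is then a point $\theta\in\Theta=([0,1]^d)^U$.

Suppose that a block starts with population state $s$ and that $\theta$ is announced. The logit response and Equations \eqref{eq:m} and \eqref{eq:flow} determine the interaction at each node. Denote the resulting point of $\Theta$ by $\Phi(s,\theta)$. The forecaster would like to announce a fixed point of $\Phi(s,\cdot)$. She knows neither $\Phi$ nor $s$, and each announcement changes $s$.

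Define
\[
\kappa=(1+L)^B,\qquad \Lambda=\frac{2B\kappa LH^2}{\lambda},\qquad \delta=\frac1{\lceil(1+\Lambda)/\alpha\rceil},
\]
and let $\mathcal V$ be the grid of mesh $\delta$ in $\Theta$. A \emph{table} is a function $G:\mathcal V\to\Theta$, where $G(v)$ is a prediction of what will happen if $v$ is announced. A probability vector $\omega$ on the vertices of one grid cell \emph{balances} $G$ if
\begin{equation}\label{eq:balance}
\sum_v\omega(v)\big(G(v)-v\big)=0.
\end{equation}
Such weights exist by Brouwer's theorem, applied to the multilinear interpolation of $G$. They can be found by solving one linear feasibility problem for each cell.

\begin{proposition}\label{prop:balance}
Suppose that, in each block, the forecaster forms a table $G$ from the earlier blocks and draws her forecast $\theta$ from weights that balance $G$. Let $g_t=G(\theta)(u_t)$. If $T\ge8H^2/\eps$ and $\sum_{t\le T}\norm{m_t-g_t}_2^2\le\alpha^2T$ along every history, then $R_T\le\eps$.
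\end{proposition}

The table needs to be accurate only at the forecasts that are actually announced. Thus the forecaster never has to experiment, and learning an equilibrium becomes a prediction problem.

\subsection{A Polynomial-Time Algorithm}

The forecaster keeps a separate table for each recent history. Set
\[
N=\lceil16d^2B\kappa^2/\alpha^2\rceil,\qquad k=\lceil64dN\alpha^{-2}\log S\rceil,
\]
and let $1/\eta$ be the least integer above one for which
\begin{equation}\label{eq:eta}
2d\eta^2+20Ld^2BN\sqrt\eta\le\alpha^2/16.
\end{equation}
Let $\widetilde m_t$ be $m_t$ rounded to the nearest point of the grid of mesh $\eta$. The \emph{record} of a block lists its forecast, its shocks, and its rounded interactions. The \emph{window} of a block lists the records of the $k-1$ preceding blocks, or of all preceding blocks if there are fewer.

\begin{algorithm}[H]
\caption{Real-Time Learning of MFE from Public Aggregates}\label{alg:main}
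\textbf{Input:} Accuracy $\eps$ and the bounds $S$ and $L$. Every entry of every table $G_h$ starts at zero.

\vspace{1mm}
In each block:
\begin{enumerate}[leftmargin=1.5em,itemsep=0.2ex]
\item \textbf{Read the window.} Let $h$ be the window of the block.
\item \textbf{Announce.} Find weights $\omega$ that balance $G_h$, draw $\theta$ from $\omega$, and publish it.
\item \textbf{Play.} Agents use the logit response to $\theta$ for $B$ periods.
\item \textbf{Update.} For each node $u$ that was visited, set $G_h(\theta)(u)$ equal to the average of all rounded interactions observed so far with window $h$, forecast $\theta$, and node $u$.
\end{enumerate}
\end{algorithm}

The next result explains why a window of logarithmic length can stand in for the distribution.

\begin{proposition}\label{prop:memory}
For every economy satisfying Assumption~\ref{ass:lip}, there is a function $q(h,v,u)\in[0,1]^d$ with the following property. For every initial population state, every sequence of forecasts in $\mathcal V$, every sequence of shocks, and every $T$,
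\[
\sum_{t\le T}\norm{\widetilde m_t-q(h_t,v_t,u_t)}_2^2\le(T+B)\alpha^2/8+dkB,
\]
where $h_t$ and $v_t$ are the window and the forecast of the block containing $t$.
\end{proposition}

Two features of the window matter. It contains past forecasts, so it determines the policies that were in use. Also, its precision $\eta$ does not depend on $S$, even though rounding errors feed into the transitions. The number of windows is therefore polynomial in $S$.

\begin{theorem}\label{thm:poly}
In every economy with at most $S$ states that satisfies Assumption~\ref{ass:lip}, Algorithm~\ref{alg:main} gives $R_T\le\eps$ for all $T\ge S^{\exp(C/\eps)}$. For fixed $\eps$, the forecaster stores polynomially many numbers in $S$, and the forecaster and each agent perform polynomially many operations in $S$ per block.
\end{theorem}

\begin{remark}[Large state spaces]\label{rem:large}
Suppose that $s_1\le S'\nu$ and $P(\cdot\mid x,a,z,m)\le S'\nu$ for some probability vector $\nu$ and some $S'\ge3$. Then $S'$ may replace $S$ in the algorithm and in the bound on $T$, however large $X$ is. In particular, refining the discretization of a model with bounded densities does not slow learning.
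\end{remark}

Restarting the algorithm with growing parameters removes the need to know $S$ and $L$, and it leads to exact equilibrium.

\begin{theorem}\label{thm:limit}
There is a learning rule, which does not depend on $S$ or $L$, under which $R_T\to0$ in every finite economy satisfying Assumption~\ref{ass:lip}. Moreover, let $Y_t=(z_t,\mu_t,Q_t^*)$ and let $\tau$ be an independent uniform draw from $\{0,\ldots,T-1\}$. As $T\to\infty$, every weak limit point of the law of $(Y_{\tau+t})_{t\ge1}$ is the law of a stationary equilibrium.
\end{theorem}

The state space of $Y_t$ is compact, so these laws converge to the set of stationary equilibria. If there are no shocks and the only stationary equilibrium is a constant one, the economy therefore spends almost all of its time near that MFE.

\section{The Optimal Learning Time}\label{sec:rates}

We now disregard the cost of computation. Let $T^*(S,\eps)$ be the least integer such that some learning rule has $R_T\le\eps$ for all $T\ge T^*(S,\eps)$, in every economy with at most $S$ states that satisfies Assumption~\ref{ass:lip}. The rule may depend on $S$, $\eps$, $\beta$, $L$, $d$, $A$, and the shock process. Define $T_0^*(S,\eps)$ in the same way for economies with no feedback.

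\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
The learning times satisfy:
\begin{enumerate}[label=(\roman*),leftmargin=2em,itemsep=0.2ex]
\item $T^*(S,\eps)\le S\,(e^{1/\eps}\log S)^{C}$;
\item $T_0^*(S,\eps)\le S\,(|A||Z|LH\eps^{-1}\log S)^{C_d}$.
\end{enumerate}
\end{theorem}

Both rules average the predictions of a finite family of approximate models. In each model, an agent can move to only a few states. Such a model may be far from the true one, and over time its population may drift away from the true population. Both problems are resolved by letting each model periodically replace its population state by a small sample. The rule for part (i) uses the forecasts of Section~\ref{sec:self}. The rule for part (ii) uses a single long tree that describes in advance how the forecaster will revise her beliefs.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Suppose $L\ge8$. There are $c,\eps_0>0$, depending only on $\beta$, such that for all $\eps\le\eps_0$ and $S\ge1/\eps$,
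\[
T^*(S,\eps)\ge Se^{c/\eps}\qquad\text{and}\qquad T_0^*(S,\eps)\ge cS.
\]
Both bounds hold with a scalar interaction, two actions, and no aggregate shocks.
\end{theorem}

The proof uses a speculative market that repeatedly trades an asset of unknown terminal value. If the opening price is wrong, an informed trader gains a constant amount before the asset expires, however the price is later corrected. A second group of agents generates the terminal values. With feedback, this group can store exponentially many values in very small variations of its transition probabilities, and then amplify one of them while the asset is traded.

\section*{Conclusions}

When agents interact through a few public aggregates, rational expectations can be learned in real time in every finite economy with Lipschitz primitives. The size of the individual state space is a mild obstacle, since it enters the optimal learning time almost linearly. Feedback from the aggregates to individual transitions is a serious one, since it makes an exponential dependence on $1/\eps$ unavoidable.

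Our guarantees concern averages over time, and the rules are not meant for numerical use as they stand. The polynomial in Theorem~\ref{thm:poly} has a very large degree, and the rules in Theorem~\ref{thm:upper} are computationally expensive. We do not know whether a nearly linear learning time can be combined with polynomial computation. It would also be useful to understand which equilibrium is learned when there are several.

\appendix

\section{Forecasts and Exploitability}

\begin{proof}[Proof of Proposition~\ref{prop:forecast}]
Let $W_t(x)=\max_aQ(x,a,u_t)\in[0,H]$ and $e_t=\norm{m_t-\theta_t}$. Define
\[
q_t(x,a)=\pi(x,a,z_t,m_t)+\beta\sum_yP(y\mid x,a,z_t,m_t)\,\E[W_{t+1}(y)\mid\F_t]\in[0,H].
\]
If $t$ does not end a block, a comparison with Equation \eqref{eq:tree} gives
\[
|q_t(x,a)-Q(x,a,u_t)|\le Le_t+\beta LHe_t+\beta He_t\le2LHe_t.
\]
The logit response satisfies $\sum_a\sigma_t(a\mid x)Q(x,a,u_t)\ge W_t(x)-\lambda\log|A|$, because it maximizes the expected value of $Q$ plus $\lambda$ times the entropy. Set $\rho_t=H$ if $t$ ends a block or $t>T$. Otherwise, set $\rho_t=\min\{H,\lambda\log|A|+2LHe_t\}$. In every period,
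\[
\max_aq_t(x,a)-\rho_t\le W_t(x)\le\sum_a\sigma_t(a\mid x)q_t(x,a)+\rho_t.
\]
Iterating these inequalities shows that both $V_t^*-W_t$ and $W_t-V_t$ are at most $\E[\sum_{j\ge0}\beta^j\rho_{t+j}\mid\F_t]$. Summing over $t\le T$, we obtain $TR_T\le2\sum_{t\le T}\E\rho_t+2H^2$. Hence
\[
R_T\le2\lambda\log|A|+\frac{2H}B+\frac{2H^2}T+\frac{4LH}T\sum_{t\le T}\E e_t,
\]
and each of the four terms is at most $\eps/4$. The argument does not depend on the play that follows the block containing $T$.
\end{proof}

Along a given history, define
\[
K_t(x,y)=\sum_a\sigma_t(a\mid x)P(y\mid x,a,z_t,m_t),\qquad f_t(x)=\sum_a\sigma_t(a\mid x)\varphi(x,a,z_t).
\]
Then $m_t=s_1K_1\cdots K_{t-1}f_t$. Let $m'_t=s'_1K'_1\cdots K'_{t-1}f'_t$ be a second expression of this form. Write $s'_i=s'_1K'_1\cdots K'_{i-1}$ and $f_{i,t}=K_i\cdots K_{t-1}f_t$, with $f_{t,t}=f_t$. Telescoping gives
\begin{equation}\label{eq:tele}
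m'_t-m_t=(s'_1-s_1)f_{1,t}+\sum_{i<t}s'_i(K'_i-K_i)f_{i+1,t}+s'_t(f'_t-f_t).
\end{equation}
We combine this identity with two elementary facts. First, by induction,
\begin{equation}\label{eq:gron}
e_j\le b+L\sum_{i<j}e_i\ \text{ for all }j\le B\quad\Longrightarrow\quad e_j\le\kappa b\ \text{ for all }j\le B,
\end{equation}
where $b\ge0$. Second, the logit probabilities $\sigma,\sigma'$ of two vectors $Q,Q'$ satisfy
\begin{equation}\label{eq:logit}
\norm{\sigma-\sigma'}_1\le2\norm{Q-Q'}/\lambda.
\end{equation}
Indeed, along the segment from $Q$ to $Q'$, the logarithm of each probability has derivative at most $2\norm{Q-Q'}/\lambda$ in absolute value.

\begin{lemma}\label{lem:sens}
For all $s$, $\theta$, $\theta'$, and $u$:
\begin{enumerate}[label=(\roman*),leftmargin=2em,itemsep=0.2ex]
\item $\norm{\Phi(s,\theta)-\Phi(s,\theta')}\le\Lambda\norm{\theta-\theta'}$;
\item if $\widehat s$ is the empirical distribution of $N$ independent draws from $s$, then
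\[
\E\norm{\Phi(\widehat s,\theta)(u)-\Phi(s,\theta)(u)}^2\le dB\kappa^2/(4N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $e_j$ be the distance between the two interactions in period $j$ of the path leading to $u$.

(i) Let $r=\norm{\theta-\theta'}$. Equation \eqref{eq:tree} gives $\norm{Q-Q'}\le LHr+\beta\norm{Q-Q'}$, so $\norm{Q-Q'}\le LH^2r$. By Equation \eqref{eq:logit}, the two policies differ by at most $b=2LH^2r/\lambda$ in $\ell_1$. The rows of $K_i'$ and $K_i$ then differ by at most $b+Le_i$ in $\ell_1$, and $\norm{f'_j-f_j}\le b$. Equation \eqref{eq:tele} gives $e_j\le Bb+L\sum_{i<j}e_i$. Now apply Equation \eqref{eq:gron}.

(ii) Here the policies coincide. Define $f_{1,j}$ from the path that starts at $s$, and let $\Delta=\max_j\norm{(\widehat s-s)f_{1,j}}$. Equations \eqref{eq:tele} and \eqref{eq:gron} give $e_j\le\kappa\Delta$. The variable $\Delta$ is the largest of at most $dB$ sampling errors, each with variance at most $1/(4N)$. Hence $\E\Delta^2\le dB/(4N)$.
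\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Fix $t$. Condition on the earlier blocks and on all shocks in the block containing $t$. This fixes $G$, $\omega$, the node $u=u_t$, and the population state $s$ at the start of the block. The forecast $\theta$ still has law $\omega$. Let $\Psi(v)=\Phi(s,v)(u)$, so that $m_t=\Psi(\theta)$. For every vertex $v$ of the selected cell, Equation \eqref{eq:balance} gives
\[
\Psi(v)-v(u)=\sum_w\omega(w)\big[(\Psi(v)-v(u))-(\Psi(w)-w(u))\big]+\sum_w\omega(w)\big[\Psi(w)-G(w)(u)\big].
\]
By Lemma~\ref{lem:sens}(i), the first sum has norm at most $(1+\Lambda)\delta\le\alpha$. The second sum is the conditional expectation of $m_t-g_t$. Thus $\E\norm{m_t-\theta_t}\le\alpha+\E\norm{m_t-g_t}$. By the Cauchy--Schwarz inequality, the average of the last term over $t\le T$ is at most $\alpha$. Proposition~\ref{prop:forecast} completes the proof.
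\end{proof}

\section{Proofs for the Polynomial-Time Algorithm}

We use the standard bound for exponential weights; see \citet[Section~3.3]{cesa}.

\begin{lemma}\label{lem:ew}
In round $n$, each element $\xi$ of a finite set predicts $p_{n,\xi}\in[0,1]^{dB}$, and the outcome is $y_n\in[0,1]^{dB}$. Let $w$ be a probability vector on the set. Let $p_n$ be the average of the $p_{n,\xi}$ with weights proportional to $w(\xi)\exp(-\sum_{i<n}\norm{p_{i,\xi}-y_i}_2^2/(2dB))$. Then, for every probability vector $\rho$,
\[
\sum_n\norm{p_n-y_n}_2^2\le\sum_\xi\rho(\xi)\sum_n\norm{p_{n,\xi}-y_n}_2^2+2dB\,\KL(\rho\,\|\,w).
\]
\end{lemma}

\begin{proof}
The function $p\mapsto\exp(-\norm{p-y}_2^2/(2dB))$ is concave on $[0,1]^{dB}$. So in round $n$ the total unnormalized weight is multiplied by at most $\exp(-\norm{p_n-y_n}_2^2/(2dB))$. By Jensen's inequality, the logarithm of the final total weight is at least
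$-\sum_\xi\rho(\xi)\sum_n\norm{p_{n,\xi}-y_n}_2^2/(2dB)-\KL(\rho\,\|\,w)$.
\end{proof}

The next lemma says that the digits of the interaction that are lost by rounding reveal little about where an agent moves. The bound does not depend on the number of states.

\begin{lemma}\label{lem:round}
Suppose the probability vectors $P_m$ on $X$ satisfy $\norm{P_m-P_{m'}}_1\le L\norm{m-m'}$. For each point $\widetilde m$ of the grid of mesh $\eta\le1/2$, there is a probability vector $\overline P_{\widetilde m}$ such that $\KL(P_m\,\|\,\overline P_{\widetilde m})\le10Ld\sqrt\eta$ for every $m$ that rounds to $\widetilde m$.
\end{lemma}

\begin{proof}
Let $\mathcal N_0=\{\widetilde m\}$. For $j\ge1$, choose a set $\mathcal N_j\subset[0,1]^d$ of $2^{jd}$ points such that every point that rounds to $\widetilde m$ is within $\eta2^{-j}$ of $\mathcal N_j$. Let $b_0=1-\eta$ and $b_j=\eta2^{-j(d+1)}$ for $j\ge1$. Then
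\[
\overline P_{\widetilde m}=\sum_{j\ge0}b_j\sum_{m'\in\mathcal N_j}P_{m'}
\]
is a probability vector.

Fix $m$ and choose $m^j\in\mathcal N_j$ with $\norm{m-m^j}\le\eta2^{-j}$. Define, pointwise on $X$,
\[
r_{-1}=0,\qquad r_j=\min\Big\{P_m,\ \max_{i\le j}P_{m^i}\Big\},\qquad \nu_j=r_j-r_{j-1}.
\]
Then $0\le\nu_j\le P_{m^j}$, so $\overline P_{\widetilde m}\ge\sum_jb_j\nu_j$. Also $\sum_j\nu_j=P_m$, since $P_{m^j}\to P_m$. For $j\ge1$ we have $\nu_j\le(P_m-P_{m^{j-1}})_+$, so $\norm{\nu_j}_1\le L\eta2^{1-j}$. At each $y$ with $P_m(y)>0$, Jensen's inequality gives
\[
P_m(y)\log\frac{P_m(y)}{\overline P_{\widetilde m}(y)}
\le-P_m(y)\log\sum_j\frac{\nu_j(y)}{P_m(y)}\,b_j
\le\sum_j\nu_j(y)\log\frac1{b_j}.
\]
Summing over $y$, the divergence is at most
\[
\log\frac1{1-\eta}+\sum_{j\ge1}L\eta2^{1-j}\Big(\log\frac1\eta+j(d+1)\log2\Big)
\le2\eta+2L\eta\log\frac1\eta+3L(d+1)\eta,
\]
which is at most $10Ld\sqrt\eta$.
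\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
We build a predictor that starts at an arbitrary block and runs for $k$ blocks. We bound its loss and then average over the starting block.

\textit{Step 1: The predictor.} Apply Lemma~\ref{lem:round} for each $(x,a,z)$ to obtain $\overline P(\cdot\mid x,a,z,\widetilde m)$, and let
\[
\overline K_t(x,y)=\sum_a\sigma_t(a\mid x)\overline P(y\mid x,a,z_t,\widetilde m_t).
\]
The policy $\sigma_t$ is determined by the forecast and the shocks. Hence, in the given economy, $\overline K_t$ is a function of the record of the block containing $t$.

Let $\xi$ range over the paths of $N$ agents during the $k$ blocks. Under the prior $w$, the agents are independent, start uniformly on $X$, and move according to $\overline K_t$. In a block with forecast $v$, the element $\xi$ predicts $\Phi(\widehat s,v)(u)$ at node $u$, where $\widehat s$ is the empirical distribution of its $N$ states at the start of that block. The outcomes are the rounded interactions on the realized path. The predictor averages these predictions with the weights of Lemma~\ref{lem:ew}.

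The prior involves the records of all $k$ blocks. However, the prediction and the past losses of $\xi$ in a given block involve only its states up to the start of that block, and later transitions sum to one. So the averaged prediction at $u$ is a function of $v$, $u$, and the records of the blocks completed since the predictor started.

\textit{Step 2: Its loss.} Fix the history, so that the true matrices $K_t$ are fixed. Let $\rho$ be the law of $N$ independent paths that start from the true population state and move according to $K_t$. Every distribution on $X$ has divergence at most $\log S$ from the uniform one. The chain rule, the joint convexity of the divergence, and Lemma~\ref{lem:round} give
\begin{equation}\label{eq:kl}
\KL(\rho\,\|\,w)\le N\big(\log S+10kBLd\sqrt\eta\big).
\end{equation}
Under $\rho$, the $N$ states at the start of each block are independent draws from the true population state. By Lemma~\ref{lem:sens}(ii), the expected loss of $\xi$ in each period is at most $d^2B\kappa^2/(2N)+2d\eta^2$. By Lemma~\ref{lem:ew}, the predictor's average loss over its $kB$ periods is at most
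\[
\frac{d^2B\kappa^2}{2N}+\frac{2dN\log S}{k}+2d\eta^2+20Ld^2BN\sqrt\eta\le\frac{\alpha^2}{32}+\frac{\alpha^2}{32}+\frac{\alpha^2}{16}=\frac{\alpha^2}8.
\]

\textit{Step 3: Averaging.} In block $n\ge k$, let $q$ be the average of the predictors that started in blocks $n-k+1,\ldots,n$. This is a fixed function of the window, the forecast, and the node. For shorter windows, set $q=0$; these blocks contribute at most $dkB$ to the loss. By convexity, the loss of $q$ in the other blocks is at most $1/k$ times the total loss of the predictors that start in the first $\lceil T/B\rceil$ blocks. Each of them loses at most $kB\alpha^2/8$, which gives the stated bound.
\end{proof}

Under the condition in Remark~\ref{rem:large}, $s_t\le S'\nu$ for all $t$. Starting the prior from $\nu$ replaces $\log S$ by $\log S'$ in Equation \eqref{eq:kl}, which is the only place where the size of $X$ is used.

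\medskip
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $y_1,\ldots,y_n\in[0,1]$ have running averages $\overline y_i$, with $\overline y_0=0$. Then
\[
\sum_i(y_i-\overline y_{i-1})^2-\min_b\sum_i(y_i-b)^2=\sum_i\frac{(y_i-\overline y_{i-1})^2}i\le1+\log n.
\]
Let $I$ be the number of triples $(h,v,u)$. Apply this bound to each coordinate of each table entry, with $b$ equal to the corresponding coordinate of $q(h,v,u)$. By Proposition~\ref{prop:memory}, along every history,
\[
\sum_{t\le T}\norm{\widetilde m_t-g_t}_2^2\le(T+B)\alpha^2/8+dkB+dI(1+\log T).
\]
By Equation \eqref{eq:eta}, $\norm{m_t-g_t}_2^2\le2\norm{\widetilde m_t-g_t}_2^2+\alpha^2/16$. Hence the hypotheses of Proposition~\ref{prop:balance} hold for all $T\ge(32dkBI/\alpha^2)^2$.

The quantities $|U|$, $\kappa$, $N$, $1/\delta$, $1/\eta$, and $\log|\mathcal V|$ are at most $e^{C/\eps}$ and do not depend on $S$. Also $k\le e^{C/\eps}\log S$. Therefore
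\[
I\le k\big(|\mathcal V|\,|Z|^B(1+1/\eta)^{dB}\big)^{k-1}|\mathcal V|\,|U|\le S^{\exp(C/\eps)},
\]
which proves the bound on $T$. The forecaster stores $I$ averages and their counts. In each block she looks up one window and solves linear feasibility problems whose number and size do not depend on $S$. An agent solves Equation \eqref{eq:tree} in $O(|U|(|A|S^2+|A||Z|S))$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\textit{Step 1: Vanishing exploitability.} For $j\ge3$, let $T_j$ be the bound in Theorem~\ref{thm:poly} for $\eps=1/j$ and $S=L=j$. In stage $j$, run Algorithm~\ref{alg:main} afresh with these parameters for $n_j$ periods, where $n_j\ge\max\{T_j,jT_{j+1}\}$ is a multiple of the block length.

Fix an economy. For all large $j$, Theorem~\ref{thm:poly} applies in stage $j$, conditional on the history at the start of the stage. The total expected exploitability in the first $n\le n_j$ periods of the stage is at most $n/j$ if $n\ge T_j$. Otherwise it is at most $T_j\le n_{j-1}/(j-1)$. It follows that $R_T\to0$.

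\textit{Step 2: Limit points.} The law of $(Y_{\tau+t})_{t\ge1}$ and its shift differ by at most $1/T$ in total variation, so every limit point is stationary. Equations \eqref{eq:m} and \eqref{eq:flow} define a closed set of paths, so they hold in the limit.

Equation \eqref{eq:bellman} and the Markov property of the shocks each say that $\E[\chi(Y_t,Y_{t+1})\mid\F_t]=0$ for certain continuous functions $\chi$. Since $Y_t$ is $\F_t$-measurable,
\[
\E\big[\psi(Y_{\tau+1},\ldots,Y_{\tau+t})\,\chi(Y_{\tau+t},Y_{\tau+t+1})\big]=0
\]
for every continuous $\psi$. These identities pass to the limit, where they give both properties for the natural filtration.

Finally, $V_t(x)\le\sum_a\sigma_t(a\mid x)Q_t^*(x,a)$, and so
\[
0\le\sum_{x,a}\mu_t(x,a)\big(V_t^*(x)-Q_t^*(x,a)\big)\le H\mathcal E_t.
\]
The middle expression is a continuous function of $Y_t$. Its expectation in period $\tau+1$ is at most $HR_T$. Hence it is zero almost surely in the limit, in every period by stationarity.
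\end{proof}

\section{Proof of the Upper Bounds}

Fix a horizon $T$, and add unused states so that $X=\{1,\ldots,S\}$. We treat two cases together. In the general case, the forecasts are those of Section~\ref{sec:self}, and we set $\kappa'=\kappa$. In the case of no feedback, we allow any block length and any trees in which a node has at most $2d|Z|$ children, and we set $\kappa'=1$. An \emph{expert} uses the completed blocks to assign a predicted interaction to every node of every tree that might be announced next.

\begin{lemma}\label{lem:experts}
For every $\gamma\in(0,1)$, there is a finite set $\mathcal C$ of experts with
\[
\log|\mathcal C|\le\gamma T+SD,\qquad D=\big(\kappa'|A||Z|LH\gamma^{-1}\lambda^{-1}\log(ST)\big)^{C_d},
\]
such that the following holds. In every economy and along every history, some expert's predictions $\widehat m_t$ at the announced trees and visited nodes satisfy $\norm{\widehat m_t-m_t}\le\gamma$ for all $t\le T$. Each expert's predictions are continuous in the forecasts and probabilities of the tree.
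\end{lemma}

\begin{proof}
\textit{Step 1: The experts.} Call a distribution \emph{$n$-sparse} if it is an average of $n$ point masses. There are at most $S^n$ such distributions. Set
\[
\zeta_0=\frac{\gamma}{2\kappa'},\qquad N_0=\Big\lceil\frac{\log(4dT^2)}{\zeta_0^2}\Big\rceil,\qquad \ell=\Big\lceil\frac{N_0\log S}\gamma\Big\rceil,\qquad \zeta=\frac{\zeta_0}{\ell(6H^2/\lambda+2)},
\]
\[
j_0=\lceil H\log(1/\zeta)\rceil,\qquad J=dT^2+T(2d|Z|)^{j_0+1},\qquad M=(1+\lceil L/\zeta\rceil)^d,
\]
and $N_1=\lceil\zeta^{-2}\log(4JS|A||Z|M)\rceil$. Take a grid of $M$ points in $[0,1]^d$ with mesh at most $\zeta/L$.

A \emph{sparse model} specifies, for each $(x,a,z)$ and each grid point $m$, an $N_1$-sparse distribution $\widehat P(\cdot\mid x,a,z,m)$ and a payoff $\widehat\pi(x,a,z,m)$. It also specifies $\widehat\varphi(x,a,z)$. The payoffs and the coordinates of $\widehat\varphi$ are multiples of $\zeta$ in $[0,1]$. We extend $\widehat P$ and $\widehat\pi$ to all $m$ by multilinear interpolation. In the case of no feedback, $\widehat P$ does not depend on $m$.

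An expert consists of a sparse model and one $N_0$-sparse distribution for each of the \emph{reset dates} $1,\ell+1,2\ell+1,\ldots$ up to $T$. It computes logit responses from its own model and simulates Equations \eqref{eq:m} and \eqref{eq:flow}. At each reset date it replaces its population state by the prescribed distribution. In completed blocks, it evaluates $\widehat P$ at the observed interactions. In the current block, it evaluates $\widehat P$ at its own simulated interactions, and these are its predictions. They are continuous in the tree. Counting gives
\[
\log|\mathcal C|\le(T/\ell+1)N_0\log S+S|A||Z|M\big(N_1\log S+(d+1)\log(1+1/\zeta)\big).
\]
This is at most $\gamma T+SD$, since $N_0$, $\ell$, $1/\zeta$, $M$, and $N_1$ are bounded by expressions of the same form as $D$.

\textit{Step 2: Choosing an expert.} Fix the economy and the history. Consider two families of functions from $X$ to $[0,1]$. The first consists of the coordinates of $f_{i,t}$ for $i\le t\le T$. The second consists of the true functions $\overline W(\cdot,u)/H$, where $u$ is a visited node or lies at most $j_0$ levels below one. Together they have at most $J$ members.

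For each $(x,a,z)$ and each grid point, draw $N_1$ states from the true transition law. By Hoeffding's inequality and a union bound, with positive probability every empirical average of every one of these functions is within $\zeta$ of its mean. Round $\pi$ and $\varphi$ down to multiples of $\zeta$, and interpolate. This gives a sparse model such that, at every $(x,a,z,m)$ and for every $f$ in the two families,
\[
|(\widehat P-P)f|\le2\zeta,\qquad|\widehat\pi-\pi|\le2\zeta,\qquad\norm{\widehat\varphi-\varphi}\le\zeta.
\]
In the same way, at each reset date $i$ there is an $N_0$-sparse distribution $\widehat s_i$ with $\norm{(\widehat s_i-s_i)f_{i,t}}\le\zeta_0$ for all $t\ge i$.

\textit{Step 3: Its error.} Let $\Delta(u)=\max_{x,a}|\widehat Q(x,a,u)-Q(x,a,u)|\le H$. At each node used in Step 2, Equation \eqref{eq:tree} gives $\Delta(u)\le2H\zeta+\beta\max_{u'}\Delta(u')$, where $u'$ ranges over the children of $u$ and the maximum is zero if there are none. At visited nodes, therefore, $\Delta\le2H^2\zeta+\beta^{j_0}H\le3H^2\zeta$. By Equation \eqref{eq:logit}, the expert's policy is within $b=6H^2\zeta/\lambda$ of the true one in $\ell_1$.

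Let $e_t=\norm{\widehat m_t-m_t}$, and apply Equation \eqref{eq:tele} from the last reset date up to $t$. The first term is at most $\zeta_0$ and the last is at most $b+\zeta$. Each of the at most $\ell-1$ other terms is at most $b+2\zeta$, plus $Le_i$ if there is feedback and $i$ lies in the same block as $t$. Since $\zeta_0+\ell(b+2\zeta)=2\zeta_0$, Equation \eqref{eq:gron} gives $e_t\le2\kappa'\zeta_0=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each part we describe a run of $T$ periods and restart the rule after every run. The bounds for a run hold from any population state. Over any horizon of at least $T$ periods, the average error is then at most twice the bound for one run.

\textit{Part (i).} Let $T\ge8H^2/\eps$ be a multiple of $B$, and let $\gamma=\alpha^2/(8dB)$. In each block, let the table be the average of the experts' predictions, with the weights of Lemma~\ref{lem:ew} and a uniform prior. Draw the forecast from weights that balance this table. By Lemmas~\ref{lem:ew} and~\ref{lem:experts}, along every history,
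\[
\sum_{t\le T}\norm{m_t-g_t}_2^2\le d\gamma^2T+2dB(\gamma T+SD)\le\frac38\alpha^2T+2dBSD.
\]
This is at most $\alpha^2T/2$ if $T\ge16dBSD/\alpha^2$. Since $\kappa\le e^{C/\eps}$ and $D$ is polylogarithmic in $ST$, some $T\le S(e^{1/\eps}\log S)^C$ meets all the requirements. Proposition~\ref{prop:balance} gives the result.

\textit{Part (ii).} Let a run be a single block of length $B=T\ge8H^2/\eps$, and let $\gamma=\alpha^2/(12d)$. After observing $m_t$, the forecaster draws a public signal $y_t$ as follows. She picks a coordinate $i$ uniformly and then a bit that equals one with probability $(1+2m_{t,i})/4$. The signal consists of the coordinate and the bit. Its law $\nu_m$ is affine in $m$. The probabilities of the bit lie in $[1/4,3/4]$, and so
\begin{equation}\label{eq:signal}
\Big|\log\frac{\nu_m(y)}{\nu_{m'}(y)}\Big|\le2\norm{m-m'},\qquad
\KL(\nu_m\,\|\,\nu_{m'})\ge\frac{\norm{m-m'}^2}{2d},
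\end{equation}
where the second bound is Pinsker's inequality applied to each coordinate. The total variation distance between $\nu_m$ and $\nu_{m'}$ is at most $\norm{m-m'}/2$.

The nodes are the sequences $u_t=(z_1,y_1,\ldots,y_{t-1},z_t)$ with $t\le T$. Given forecasts $\theta$, let $p(\cdot\mid u)$ draw the signal from $\nu_{\theta(u)}$ and the next shock from its true law. This tree satisfies the condition on $p$ in Proposition~\ref{prop:forecast}.

Let $\widehat m^\xi_\theta(u)$ be the prediction of expert $\xi$ for this tree. At $u_t$, give $\xi$ a weight proportional to $\prod_{i<t}\nu_{\widehat m^\xi_\theta(u_i)}(y_i)$, which is positive. The weighted averages of the predictions at all nodes are a continuous function of $\theta$. By Brouwer's theorem, this function has a fixed point $\theta$, which the forecaster announces.

Because $\nu_m$ is affine in $m$, the law $\nu_{\theta_t}$ is the corresponding weighted average of the experts' laws. The normalizing constants telescope, and Lemma~\ref{lem:experts} and Equation \eqref{eq:signal} give, along every history,
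\[
\prod_{t\le T}\nu_{\theta_t}(y_t)=\frac1{|\mathcal C|}\sum_{\xi\in\mathcal C}\prod_{t\le T}\nu_{\widehat m^\xi_\theta(u_t)}(y_t)\ge\frac{e^{-2\gamma T}}{|\mathcal C|}\prod_{t\le T}\nu_{m_t}(y_t).
\]
Take logarithms and expectations. Given $\F_t$, the signal $y_t$ has law $\nu_{m_t}$, so
\[
\frac1{2d}\sum_{t\le T}\E\norm{m_t-\theta_t}^2\le\sum_{t\le T}\E\,\KL(\nu_{m_t}\,\|\,\nu_{\theta_t})\le3\gamma T+SD.
\]
If $T\ge4dSD/\alpha^2$, the average of $\E\norm{m_t-\theta_t}$ over the run is at most $\alpha$. Since $\kappa'=1$, some $T\le S(|A||Z|LH\eps^{-1}\log S)^{C_d}$ meets all the requirements. Proposition~\ref{prop:forecast} gives the result.
\end{proof}

\section{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $d=|Z|=1$ and $A=\{0,1\}$. For larger parameters, add constant coordinates, irrelevant shocks, and copies of an action. Fix integers $J\ge2$ and $n\ge1$. Time is divided into cycles with dates $1,\ldots,2J+3$, and every state includes the date. Half of the agents are \emph{speculators} and half are \emph{generators}. The function $\varphi$ is zero except where we specify it.

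\textit{Step 1: The speculators.} At date $2j+1$, for $j=0,\ldots,J$, a speculator decides whether to buy, and $\varphi$ equals her action. The price $p_j=2m$ is thus the fraction of speculators who buy. A buyer pays $\beta^2\min\{1,2m\}$ at once. Two periods later she receives $\min\{1,2m\}$, evaluated at the interaction of that period. Her state records her last purchase until then. Her single-period payoff is $(1+\text{receipt}-\text{payment})/2\in[0,1]$. The final price $p_{J+1}=2m$, at date $2J+3$, is set by the generators.

\textit{Step 2: The generators.} Generators have zero payoffs, and their actions have no effect. A generator's state contains an index $i\in\{1,\ldots,n\}$ and two bits $r$ and $w$. All generators start with $i=r=1$. The index advances cyclically at the end of each cycle. Whenever it returns to $1$, each bit $r=1$ changes to zero with probability $2^{1-J}$. During pass number $l=0,1,\ldots$ through the indices, the fraction of generators with $r=1$ is therefore $x_l=(1-2^{1-J})^l$. For $l<2^{J-2}$ we have $x_l\ge1/2$, so these points are at least $2^{-J}$ apart.

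Given bits $b_{i,l}$ for $i\le n$ and $l<2^{J-2}$, we can thus choose $1$-Lipschitz functions $h_i:[0,2]\to[0,1]$ with $h_i(x_l)=2^{-J}b_{i,l}$. The generators behave as follows.
\begin{itemize}[leftmargin=1.5em,itemsep=0.2ex]
\item At date $2$, $\varphi=r$, and $w$ is set to one with probability $h_i(2m)$ and to zero otherwise.
\item At each of the $J$ dates $4,6,\ldots,2J+2$, $\varphi=w$, and $w$ is redrawn to equal one with probability $\min\{1,4m\}$. This doubles the fraction of generators with $w=1$.
\item At date $2J+3$, $\varphi=w$.
\end{itemize}
Hence $p_{J+1}=b_{i,l}$ in the cycle with index $i$ and pass $l$. Assumption~\ref{ass:lip} holds with $L=8$, and there are at most $(2J+3)(4n+2)\le6n(2J+3)$ states.

\textit{Step 3: The loss in one cycle.} Fix a learning rule and the bits. Consider one of the first $n2^{J-2}$ cycles, and let $b$ be its bit. Let $t$ be its date $2j+1$, and let $D_j=\E[p_{j+1}\mid\F_t]-p_j$. A purchase affects only its own payment and receipt, so $Q_t^*(x,1)-Q_t^*(x,0)=\beta^2D_j/2$ for every speculator. Also,
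\[
V_t^*(x)-V_t(x)\ge Q_t^*(x,b)-\sum_a\sigma_t(a\mid x)Q_t^*(x,a).
\]
Averaging over the speculators gives $\mathcal E_t\ge(1-\beta)\beta^2(b-p_j)D_j/2$. By convexity,
\[
\E[(b-p_{j+1})^2\mid\F_t]\ge(b-p_j)^2-2(b-p_j)D_j.
\]
Sum over $j=0,\ldots,J$ and use $p_{J+1}=b$. The total expected exploitability in the cycle is at least $(1-\beta)\beta^2\,\E(b-p_0)^2/4$.

\textit{Step 4: Random bits.} Now let the bits be independent and fair. The speculators' primitives do not involve them, and the public history at the first date of a cycle involves only the bits of earlier cycles. So $p_0$ is independent of $b$, and $\E(b-p_0)^2\ge1/4$. Let $c_0=(1-\beta)\beta^2/16$ and $T=n2^{J-2}(2J+3)$. It follows that some choice of the bits gives $R_T\ge c_0/(2J+3)$.

Let $J$ be the largest integer with $c_0/(2J+3)>\eps$. For small $\eps$ we have $J\ge2$ and $J\ge c_0/(2\eps)-3$. Since $6(2J+3)\le1/\eps\le S$, we may take
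\[
n=\Big\lfloor\frac{S}{6(2J+3)}\Big\rfloor\ge\frac{S}{12(2J+3)}.
\]
Then $R_T>\eps$ at a horizon $T\ge S2^J/48$, which proves the first bound.

For the second bound, take $J=0$ and $n=\lfloor S/18\rfloor$, and let the generators set $w=b_i$ directly at date $2$. This economy has no feedback. Steps 3 and 4 give $R_{3n}\ge c_0/3>\eps$ for some choice of the bits.
\end{proof}

\end{document}
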